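\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\torus}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}

\title[PAX/PAXY duality via Wronskians]{Seiberg-like duality for determinantal varieties via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Priddis, Shoemaker and Wen showed that the $I$-functions of the PAX and PAXY resolutions of a determinantal variety agree up to an explicit prefactor and change of variables. We give a short proof of their theorem, including the hypergeometric identity on which it rests. On each torus-fixed component the two $I$-functions are given by Wronskians, attached to the two factors of one ordinary differential operator. All three cases of the duality are read off from the subleading coefficient of this operator.
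\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two different gauged linear sigma models can describe the same target variety. Each model supplies its own hypergeometric generating function, or $I$-function, for the genus-zero Gromov--Witten theory of the target. A duality between the models then predicts an identity between two series which may look quite unlike one another.

Determinantal varieties are a basic example. Let $A\colon E\to F$ be a generic map between split vector bundles of ranks $m\geq n$ on a smooth projective variety $B$, with $E^\vee\otimes F$ globally generated. Let $B(A,s)\subset B$ be the locus where $A$ has rank at most $s$, and put $r=m-s$. One can resolve $B(A,s)$ by remembering an $r$-dimensional subspace of $\ker A$, or by remembering a factorization of $A$ through an $s$-dimensional quotient of $E$. These are the \emph{PAX} model $Z_A$ and the \emph{PAXY} model $\widehat Z_A$ of \cite{JKL}. The two varieties are isomorphic, but the $I$-function of the first is built from $r$-fold sums and that of the second from $s$-fold sums.

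The main theorem of Priddis, Shoemaker and Wen \cite{PSW} compares these two $I$-functions. The purpose of this paper is to prove that theorem from the definitions, by an elementary argument.

\subsection{The connection to differential operators}\label{ss:operators}

Let $\theta=t\frac{d}{dt}$, and let $P$ and $Q$ be monic polynomials of degrees $m$ and $n$. Assume that the roots $u_1,\dots,u_m$ of $P$ are distinct modulo $\ZZ$. The hypergeometric operator
\[
\cL=P(\theta)-t\,Q(\theta+1)
\]
has series solutions $f_i=t^{u_i}+\cdots$, and its adjoint $\cL^*$ has series solutions $g_j=t^{-u_j}+\cdots$. We will see that, on a torus-fixed component, the PAX sum is a multiple of the Wronskian of $f_1,\dots,f_r$, and the PAXY sum is a multiple of the Wronskian of $g_{r+1},\dots,g_m$. The link between them is the following.

\begin{proposition}[Proposition~\ref{p:factor}]\label{p:intro}
Let $D$ be the monic operator of order $r$ annihilating $f_1,\dots,f_r$, and $\widehat D$ the monic operator of order $s$ annihilating $g_{r+1},\dots,g_m$. If $\ell$ is the coefficient of $\theta^m$ in $\cL$, then
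\[
\cL=(-1)^s\,\widehat D^*\circ \ell\circ D.
\]
\end{proposition}

The proof comes down to the fact that a nonzero polynomial of degree less than $m$ has fewer than $m$ roots. Up to sign, the subleading coefficients of $D$ and $\widehat D$ are the logarithmic derivatives of the two Wronskians. The coefficient of $\theta^{m-1}$ in the factorization therefore determines their ratio.

\subsection{The duality between the PAX and PAXY models}

In this way we obtain the following statement, which is \cite[Theorem~1.2]{PSW}. The $I$-functions are defined in Section~\ref{ss:I}.

\begin{theorem}[Theorem~\ref{t:main}]\label{t:intro}
Set $q_1'=q_1$. The $I$-functions of the two resolutions of $B(A,s)$ compare as follows.
\begin{enumerate}
\item If $m\geq n+2$ and $q'=q\cdot q_1^{\langle c_1(E),-\rangle}$, then
\[
I_{\widehat Z_A}(q,q_1)=I_{Z_A}(q',q_1').
\]
\item If $m=n+1$ and $q'=q\cdot q_1^{\langle c_1(E),-\rangle}$, then
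\[
I_{\widehat Z_A}(q,q_1)=e^{(-1)^rq_1/z}\,I_{Z_A}(q',q_1').
\]
\item If $m=n$ and $q'=q\cdot q_1^{\langle c_1(E),-\rangle}\,(1+(-1)^rq_1)^{\langle c_1(F)-c_1(E),-\rangle}$, then
\[
I_{\widehat Z_A}(q,q_1)=(1+(-1)^rq_1)^{\Psi}\,I_{Z_A}(q',q_1'),
\qquad \Psi=r+\frac{c_1(F)-c_1(E)}{z}.
\]
\end{enumerate}
\end{theorem}

Here a substitution $q'=q\cdot\phi^{\langle c,-\rangle}$ means $(q')^\beta=q^\beta\phi^{\langle c,\beta\rangle}$ for every curve class $\beta$.

Theorem~\ref{t:intro} is a relative version of the mutation conjecture \cite{BPZ, Ruan}. In \cite{PSW} it is reduced by localization to three identities between multiple hypergeometric sums, which are quoted from \cite[Appendix~A]{Zha} (see also \cite{Don}). These identities are the substance of the theorem. In the physics literature they are proved in \cite{BC} for $m\geq n+2$, and in \cite{BPZ, GLF} in general. There, the coefficient of degree $a$ is written as an $a$-fold contour integral, the poles on either side of the contour are classified, and for $m\leq n+1$ an additional contribution from infinity is accounted for.

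For $m=n$ the identity is also the classical limit of Kajihara's Euler transformation \cite{Kaj}. That transformation, or its balanced form, has been proved by multiple principal specialization of a kernel identity followed by continuation in the parameters \cite{Kaj, KN}, by induction on the dimension \cite{Ros}, and by wall-crossing \cite{OS}.

We keep the localization strategy of \cite{PSW}, but use none of the results just listed. The three identities are proved together in Section~\ref{s:basic}, in all degrees at once, with no residues, no induction, and no specialization or degeneration of parameters. Outside of standard facts on the equivariant cohomology of a Grassmannian bundle, the paper is self-contained.

Several of the ideas have earlier sources. The determinantal form of Grassmannian $I$-functions is due to Hori--Vafa \cite{HV} and Bertram--Ciocan-Fontanine--Kim \cite{BCK}. The formalism of Wronskians, adjoints and factorization of differential operators is classical \cite[Chapter~V]{Ince}. Beukers and Jouhet \cite{BJ} use the adjoint hypergeometric equation to obtain bilinear relations between the same series $f_i$ and $g_j$, for $m=n$. Rains and Spiridonov \cite{RS} prove a dimension-changing transformation of elliptic integrals by writing them as determinants of one-variable integrals and studying difference equations. Finally, the commutative analogue of Proposition~\ref{p:intro} is the polynomial identity that matches the twisted chiral rings of the dual theories in \cite[Section~2.2]{BPZ}. Our contribution is the observation that the operator factorization yields the duality of $I$-functions directly; we do not know of an earlier appearance of this argument.

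Section~\ref{s:basic} contains the factorization and the hypergeometric identity. In Section~\ref{s:pax} we recall the two models and their $I$-functions, and prove Theorem~\ref{t:intro}.

\section{Seiberg-like duality for Wronskians}\label{s:basic}

In this section $K$ is any field of characteristic zero. For a tuple $\mu=(\mu_1,\dots,\mu_p)$ we write
\[
|\mu|=\sum_b\mu_b,\qquad \Delta(\mu)=\prod_{b<c}(\mu_c-\mu_b).
\]
Empty products and empty determinants equal $1$.

\subsection{Operators and Wronskians}

We work with formal series $\sum_{a\geq0}c_at^{\mu+a}$, where $\mu,c_a\in K$, subject to $t^\mu t^\nu=t^{\mu+\nu}$ and $\theta(t^\mu)=\mu t^\mu$. Such a series \emph{has exponent} $\mu$ if $c_0\neq0$. We abbreviate $\theta(f)$ to $\dot f$.

An \emph{operator} is a polynomial in $\theta$ with coefficients in $K[\![t]\!]$. Operators compose by the rule $\theta\circ\phi=\phi\,\theta+\dot\phi$. The \emph{adjoint} $R\mapsto R^*$ is the anti-involution which fixes $K[\![t]\!]$ and sends $\theta$ to $-\theta$.

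The Wronskian of $f_1,\dots,f_p$ is $\Wr(f_1,\dots,f_p)=\det(\theta^{b-1}f_c)_{b,c=1}^p$. If $f_b=\sum_{a\geq0}c_{b,a}t^{\mu_b+a}$, then multilinearity and the Vandermonde determinant give
\begin{equation}\label{e:wr}
W:=\Wr(f_1,\dots,f_p)=\sum_{a\in\ZZ_{\geq0}^p}\Delta(\mu+a)\,c_{1,a_1}\cdots c_{p,a_p}\,t^{|\mu|+|a|}.
\end{equation}
Suppose the $f_b$ have distinct exponents $\mu_b$, so that $W$ has exponent $|\mu|$. Expand $\Wr(f_1,\dots,f_p,f)$ along its last column. All cofactors lie in $t^{|\mu|}K[\![t]\!]$. The cofactor of $\theta^pf$ is $W$, and that of $\theta^{p-1}f$ is $-\dot W$, as one sees by differentiating $W$ row by row. Hence $f\mapsto \Wr(f_1,\dots,f_p,f)/W$ is an operator of the form
\begin{equation}\label{e:abel}
\theta^p-\frac{\dot W}{W}\,\theta^{p-1}+\cdots,
\end{equation}
where the dots stand for terms of lower order in $\theta$. It annihilates $f_1,\dots,f_p$, and we call it their \emph{Wronskian operator}. For $p=0$ it is the identity.

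\begin{lemma}\label{l:zero}
Let $u_1,\dots,u_m\in K$ be distinct modulo $\ZZ$, let $0\leq r\leq m$, and let $R$ be an operator of order less than $m$. Suppose that $R$ annihilates a series of exponent $u_i$ for each $i\leq r$, and that $R^*$ annihilates a series of exponent $-u_j$ for each $j>r$. Then $R=0$.
\end{lemma}

\begin{proof}
If not, write $R=\sum_{e\geq N}t^eR_e(\theta)$, where the $R_e$ are polynomials over $K$ of degree less than $m$ and $R_N\neq0$. Then $R^*=\sum_{e\geq N}R_e(-\theta)\circ t^e$. The lowest power of $t$ in each of the assumed equations gives $R_N(u_i)=0$ for $i\leq r$, and $R_N(u_j-N)=0$ for $j>r$. So $R_N$ has $m$ distinct roots, a contradiction.
\end{proof}

\subsection{The basic identity}

Fix integers $r,s\geq0$ with $m=r+s\geq1$, and $0\leq n\leq m$. For the rest of the paper, indices have the ranges
\[
1\leq i,i'\leq r,\qquad r<j,j'\leq m,\qquad 1\leq l\leq m,\qquad 1\leq k\leq n.
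\]
Let $u=(u_l)\in K^m$ have entries which are distinct modulo $\ZZ$, and let $v=(v_k)\in K^n$ be arbitrary. Split $u$ into $u'=(u_i)$ and $u''=(u_j)$. Set $P(\xi)=\prod_l(\xi-u_l)$ and $Q(\xi)=\prod_k(\xi-v_k)$, and for $a\geq0$ put
\[
c_{i,a}=\prod_{h=1}^a\frac{Q(u_i+h)}{P(u_i+h)},\qquad
\widehat c_{j,a}=\prod_{h=1}^a\frac{Q(u_j-h+1)}{P(u_j-h)}.
\]
The denominators are nonzero by the assumption on $u$. The two series to be compared are
\begin{align*}
\Phi(t)&=\sum_{a=(a_i)\in\ZZ_{\geq0}^r}t^{|a|}\,\frac{\Delta(u'+a)}{\Delta(u')}\prod_ic_{i,a_i},\\
\widehat\Phi(t)&=\sum_{a=(a_j)\in\ZZ_{\geq0}^s}t^{|a|}\,\frac{\Delta(-u''+a)}{\Delta(-u'')}\prod_j\widehat c_{j,a_j}.
\end{align*}
Both have constant term $1$.

\begin{theorem}\label{t:basic}
The ratio $\rho=\widehat\Phi/\Phi$ is given by
\[
\rho(t)=\begin{cases}
1&\text{if }m\geq n+2,\\
e^{-t}&\text{if }m=n+1,\\
(1-t)^{r+|u|-|v|}&\text{if }m=n.
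\end{cases}
\]
\end{theorem}

\begin{example}
Take $m=n=2$ and $r=s=1$, and put $a=u_1-v_1+1$, $b=u_1-v_2+1$, $c=u_1-u_2+1$. The theorem becomes Euler's transformation
\[
{}_2F_1(c-a,c-b;c;t)=(1-t)^{a+b-c}\,{}_2F_1(a,b;c;t).
\]
\end{example}

\subsection{The proof of the basic identity}

Consider the operator $\cL$ below. Its adjoint is computed using $\theta\circ t=t(\theta+1)$:
\[
\cL=P(\theta)-t\,Q(\theta+1),\qquad \cL^*=P(-\theta)-t\,Q(-\theta).
\]
Write $Q(\xi)=\epsilon\,\xi^m+\gamma\,\xi^{m-1}+\cdots$. In the three cases of Theorem~\ref{t:basic}, the pair $(\epsilon,\gamma)$ is $(0,0)$, $(0,1)$ and $(1,-|v|)$ respectively. In every case
\begin{equation}\label{e:L}
\cL=(1-\epsilon t)\,\theta^m-\bigl(|u|+(m\epsilon+\gamma)t\bigr)\,\theta^{m-1}+\cdots.
\end{equation}

Define
\[
f_i=\sum_{a\geq0}c_{i,a}\,t^{u_i+a},\qquad g_j=\sum_{a\geq0}\widehat c_{j,a}\,t^{-u_j+a}.
\]
Then $\cL f_i=0$ and $\cL^*g_j=0$. Indeed, these equations say that $P(u_i)=P(u_j)=0$ and that, for $a\geq1$,
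\[
P(u_i+a)\,c_{i,a}=Q(u_i+a)\,c_{i,a-1},\qquad
P(u_j-a)\,\widehat c_{j,a}=Q(u_j-a+1)\,\widehat c_{j,a-1}.
\]
Let $D$ be the Wronskian operator of $f_1,\dots,f_r$, and $\widehat D$ that of $g_{r+1},\dots,g_m$.

\begin{proposition}\label{p:factor}
We have $\cL=(-1)^s\,\widehat D^*\circ(1-\epsilon t)\circ D$.
\end{proposition}

\begin{proof}
Both sides have leading term $(1-\epsilon t)\theta^m$, so their difference has order less than $m$. Both sides annihilate every $f_i$. Their adjoints, $\cL^*$ and $(-1)^sD^*\circ(1-\epsilon t)\circ\widehat D$, annihilate every $g_j$. The difference is zero by Lemma~\ref{l:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basic}]
By \eqref{e:wr}, the Wronskians of the $f_i$ and of the $g_j$ are
\[
W=\Delta(u')\,t^{|u'|}\,\Phi,\qquad \widehat W=\Delta(-u'')\,t^{-|u''|}\,\widehat\Phi.
\]
Their logarithmic derivatives $\omega=\theta(W)/W$ and $\widehat\omega=\theta(\widehat W)/\widehat W$ thus satisfy $\widehat\omega-\omega=\dot\rho/\rho-|u|$. By \eqref{e:abel},
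\[
D=\theta^r-\omega\,\theta^{r-1}+\cdots,\qquad
(-1)^s\widehat D^*=\theta^s+\widehat\omega\,\theta^{s-1}+\cdots.
\]
So the coefficient of $\theta^{m-1}$ on the right side of Proposition~\ref{p:factor} is $(1-\epsilon t)(\widehat\omega-\omega)-s\epsilon t$, where the last term comes from moving $\theta^s$ past $1-\epsilon t$. Comparing with \eqref{e:L}, we get
\[
(1-\epsilon t)\Bigl(\frac{\dot\rho}{\rho}-|u|\Bigr)-s\epsilon t=-|u|-(m\epsilon+\gamma)t,
\]
that is,
\[
\frac{d}{dt}\log\rho=-\frac{\epsilon\,(r+|u|)+\gamma}{1-\epsilon t}.
\]
In the three cases the right side is $0$, $-1$ and $-(r+|u|-|v|)/(1-t)$. Since $\rho(0)=1$, the theorem follows.
\end{proof}

\section{The PAX/PAXY correspondence}\label{s:pax}

We now turn to the geometry. Sections~\ref{ss:res} and~\ref{ss:I} recall the definitions of \cite{JKL, PSW} in condensed notation, and Section~\ref{ss:proof} deduces the main theorem from Theorem~\ref{t:basic}. Cohomology has rational coefficients, and pullbacks along bundle projections are left implicit.

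\subsection{The two resolutions}\label{ss:res}

Let $B$ be a smooth complex projective variety. Let $E=\bigoplus_{l=1}^mL_l$ and $F=\bigoplus_{k=1}^nM_k$ be sums of line bundles on $B$, with $m\geq n$ and $E^\vee\otimes F$ globally generated. Fix a generic map $A\colon E\to F$ and an integer $0\leq s\leq n$, and set $r=m-s$.

We identify the Grassmannian bundles $\Gr(r,E)$ and $\Gr(s,E^\vee)$ and call both $G$. Their tautological subbundles $S_r$ and $S_s$ fit into an exact sequence
\[
0\longrightarrow S_r\longrightarrow E\xrightarrow{\ X\ }S_s^\vee\longrightarrow0.
\]
On the total space $\tot(S_s\otimes F)$ there is also a tautological map $Y\colon S_s^\vee\to F$.

\begin{definition}
The PAX and PAXY models are the zero loci
\[
Z_A=\{A|_{S_r}=0\}\subset G,\qquad \widehat Z_A=\{A-YX=0\}\subset\tot(S_s\otimes F).
\]
\end{definition}

After any base change, $A$ vanishes on $S_r$ if and only if it factors through $X$, and the factorization is then unique. So the projection $\tot(S_s\otimes F)\to G$ restricts to an isomorphism $\widehat Z_A\cong Z_A$. The same projection identifies the ordinary and equivariant cohomology of $\tot(S_s\otimes F)$ with those of $G$. Under these identifications, restriction from the ambient space to either model is one and the same map
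\[
\iota^*\colon H^*(G)\to H^*(Z_A).
\]

\subsection{The $I$-functions}\label{ss:I}

The torus $\torus=(\CC^*)^{m+n}$ acts trivially on $B$ and scales the summands $L_l$ and $M_k$ independently. Denote its equivariant parameters collectively by $\lambda$. Put $x_l=c_1^\torus(L_l^\vee)$ and $z_k=c_1^\torus(M_k^\vee)$. For a curve class $\beta$ on $B$, set $\beta\cdot x_l=\langle c_1(L_l^\vee),\beta\rangle$ and $\beta\cdot z_k=\langle c_1(M_k^\vee),\beta\rangle$, and extend this pairing linearly. Let $y_1,\dots,y_r$ be the equivariant Chern roots of $S_r^\vee$, and $w_{r+1},\dots,w_m$ those of $S_s^\vee$.

For $e\in\ZZ$ we use the bracket
\[
[\xi]_e=\frac{\prod_{h\leq e}(\xi+hz)}{\prod_{h\leq0}(\xi+hz)}.
\]
Thus $[\xi]_e=\prod_{h=1}^e(\xi+hz)$ for $e\geq0$, while for $e<0$ the symbol $1/[\xi]_e$ denotes the polynomial $\prod_{h=e+1}^0(\xi+hz)$. In particular $1/[0]_e=0$ for $e<0$. The PAX and PAXY modification factors, summed over fiber degrees, are
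\begin{align}
N_\beta(q_1)&=\sum_{d=(d_i)\in\ZZ^r}q_1^{|d|}\,
\frac{\prod_{i\neq i'}[y_i-y_{i'}]_{d_i-d_{i'}}\ \prod_{i,k}[y_i-z_k]_{d_i-\beta\cdot z_k}}
{\prod_{i,l}[y_i-x_l]_{d_i-\beta\cdot x_l}},\label{e:N}\\
\widehat N_\beta(q_1)&=\sum_{d=(d_j)\in\ZZ^s}q_1^{|d|}\,
\frac{\prod_{j\neq j'}[w_j-w_{j'}]_{d_j-d_{j'}}\ \prod_{l,k}[x_l-z_k]_{\beta\cdot x_l-\beta\cdot z_k}}
{\prod_{j,l}[w_j+x_l]_{d_j+\beta\cdot x_l}\ \prod_{j,k}[-w_j-z_k]_{-d_j-\beta\cdot z_k}}.\label{e:Nhat}
\end{align}

Let us make precise where these expressions live. For a $\torus$-space $V$, put $\cH(V)=H^*_\torus(V)\otimes_{\QQ[\lambda]}\QQ(\lambda,z)$. Each of the classes $x_l$ and $z_k$ is, up to sign, its own equivariant parameter plus a nilpotent. Hence every nonzero polynomial over $\QQ$ in these classes and $z$ is invertible in $\cH(B)$, and $\cH(B)$ contains the field of rational functions
\[
K=\QQ(x_1,\dots,x_m,z_1,\dots,z_n,z).
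\]
The fixed locus of $G$ has one component $B_{\mathbf i}\cong B$ for each $r$-element subset $\mathbf i\subset\{1,\dots,m\}$, namely the locus where $S_r=\bigoplus_{l\in\mathbf i}L_l$. The localization theorem \cite{AB} states that restriction $\cH(G)\to\bigoplus_{\mathbf i}\cH(B_{\mathbf i})$ is an isomorphism. An expression symmetric in the Chern roots denotes the class whose restriction to $B_{\mathbf i}$ is obtained by substituting
\begin{equation}\label{e:sub}
y=(x_l)_{l\in\mathbf i},\qquad w=(-x_l)_{l\notin\mathbf i}.
\end{equation}
After this substitution each fraction in \eqref{e:N} and \eqref{e:Nhat} lies in $K$. It has a factor $1/[0]_e=0$ unless
\begin{equation}\label{e:support}
d_i\geq\min_l(\beta\cdot x_l)\ \text{ for all }i,\qquad\text{respectively}\qquad d_j\geq\min_l(-\beta\cdot x_l)\ \text{ for all }j.
\end{equation}
So $N_\beta$ and $\widehat N_\beta$ are Laurent series in $q_1$ with coefficients in $\cH(G)$.

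Let $\cO\subset\QQ(\lambda,z)$ be the local ring of $\QQ(z)[\lambda]$ at $\lambda=0$. By the Leray--Hirsch theorem, $H^*_\torus(G)$ is a free $\QQ[\lambda]$-module of finite rank, so $H^*_\torus(G)\otimes\cO$ is a subring of $\cH(G)$. We call its elements \emph{regular}. The nonequivariant limit of a regular class is its reduction modulo $\lambda$, which lies in $H^*(G)\otimes\QQ(z)\subset H^*(G)(\!(z^{-1})\!)$.

\begin{definition}
Write the big $J$-function of $B$ as $\sum_\beta q^\beta J_\beta$, with $\beta$ running over effective curve classes. The $I$-functions of the two models are
\begin{align*}
I_{Z_A}(q',q_1')&=\sum_\beta(q')^\beta\,\iota^*\Bigl(J_\beta\,\lim_{\lambda\to0}N_\beta(q_1')\Bigr),\\
I_{\widehat Z_A}(q,q_1)&=\sum_\beta q^\beta\,\iota^*\Bigl(J_\beta\,\lim_{\lambda\to0}\widehat N_\beta(q_1)\Bigr).
\end{align*}
\end{definition}

The existence of these limits is part of the following theorem.

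\begin{theorem}\label{t:main}
For every effective class $\beta$, the identity
\begin{equation}\label{e:main}
\widehat N_\beta(q_1)=q_1^{\langle c_1(E),\beta\rangle}\,\rho_\beta\,N_\beta(q_1)
\end{equation}
holds in $\cH(G)(\!(q_1)\!)$, where
\[
\rho_\beta=\begin{cases}
1&\text{if }m\geq n+2,\\
e^{(-1)^rq_1/z}&\text{if }m=n+1,\\
(1+(-1)^rq_1)^{\,r+(c_1^\torus(F)-c_1^\torus(E))/z+\langle c_1(F)-c_1(E),\beta\rangle}&\text{if }m=n.
\end{cases}
\]
The coefficients of $N_\beta$ and $\widehat N_\beta$ are regular, and the $I$-functions satisfy the three relations of Theorem~\ref{t:intro}.
\end{theorem}

\subsection{The proof of Theorem~\ref{t:main}}\label{ss:proof}

Two properties of the bracket are immediate from its definition:
\begin{equation}\label{e:rules}
[\xi]_{b+e}=[\xi]_b\,[\xi+bz]_e,\qquad [\xi]_e\,[-\xi]_{-e}=(-1)^e\,\frac{\xi+ez}{\xi}.
\end{equation}
For $p$-tuples $\xi$ and $e$, the second property, applied to each pair of indices, gives
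\begin{equation}\label{e:roots}
\prod_{b\neq c}[\xi_b-\xi_c]_{e_b-e_c}=(-1)^{(p-1)|e|}\,\frac{\Delta(\xi+ez)}{\Delta(\xi)}.
\end{equation}

Fix $\beta$. We apply Section~\ref{s:basic} over the field $K$ of Section~\ref{ss:I}, with
\begin{equation}\label{e:dict}
u_l=\frac{x_l}{z}+\beta\cdot x_l,\qquad v_k=\frac{z_k}{z}+\beta\cdot z_k,\qquad t=(-1)^{r-1}z^{n-m}q_1.
\end{equation}
The $u_l$ are distinct modulo $\ZZ$, because the $x_l$ and $z$ are algebraically independent.

\begin{lemma}\label{l:restrict}
Let $\mathbf i=\{1,\dots,r\}$. There is an element $C_\beta\in K$ such that
\[
N_\beta|_{B_{\mathbf i}}=C_\beta\,q_1^{\sum_i\beta\cdot x_i}\,\Phi(t),\qquad
\widehat N_\beta|_{B_{\mathbf i}}=C_\beta\,q_1^{-\sum_j\beta\cdot x_j}\,\widehat\Phi(t).
\]
\end{lemma}

\begin{proof}
Substitute $y_i=x_i$ and $d_i=\beta\cdot x_i+a_i$ in \eqref{e:N}, and $w_j=-x_j$ and $d_j=-\beta\cdot x_j+a_j$ in \eqref{e:Nhat}. The factors $1/[0]_{a_i}$ and $1/[0]_{a_j}$ restrict both sums to tuples $a$ with nonnegative entries.

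Every bracket now has the form $[\xi]_{\beta\cdot\xi+e}$. Here $\xi$ is a difference of two of the classes $x_l,z_k$, and $e$ is a linear form in $a$. Split it by \eqref{e:rules} as
\[
[\xi]_{\beta\cdot\xi+e}=\{\xi\}\cdot[\xi+(\beta\cdot\xi)z]_e,\qquad\text{where }\{\xi\}:=[\xi]_{\beta\cdot\xi}\in K^\times.
\]
The first factors do not depend on $a$. As $\{0\}=1$, their products in \eqref{e:N} and in \eqref{e:Nhat} cancel down to the same element:
\begin{align*}
\frac{\prod_{i\neq i'}\{x_i-x_{i'}\}\prod_{i,k}\{x_i-z_k\}}{\prod_{i,l}\{x_i-x_l\}}
&=\frac{\prod_{i,k}\{x_i-z_k\}}{\prod_{i,j}\{x_i-x_j\}}=:C_\beta,\\
\frac{\prod_{j\neq j'}\{x_{j'}-x_j\}\prod_{l,k}\{x_l-z_k\}}{\prod_{j,l}\{x_l-x_j\}\prod_{j,k}\{x_j-z_k\}}&=C_\beta.
\end{align*}

In the second factors, $x_l$ and $z_k$ have been replaced by $zu_l$ and $zv_k$. By \eqref{e:roots}, the products over $i\neq i'$ and over $j\neq j'$ contribute
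\[
(-1)^{(r-1)|a|}\,\frac{\Delta(u'+a)}{\Delta(u')}\qquad\text{and}\qquad
(-1)^{(s-1)|a|}\,\frac{\Delta(-u''+a)}{\Delta(-u'')}.
\]
The product over $l,k$ in \eqref{e:Nhat} has $e=0$ and contributes $1$. What remains is, for each $i$ and for each $j$ respectively,
\begin{align*}
\frac{\prod_k[z(u_i-v_k)]_{a_i}}{\prod_l[z(u_i-u_l)]_{a_i}}&=z^{(n-m)a_i}\,c_{i,a_i},\\
\frac{1}{\prod_l[z(u_l-u_j)]_{a_j}\prod_k[z(u_j-v_k)]_{-a_j}}&=(-1)^{ma_j}z^{(n-m)a_j}\,\widehat c_{j,a_j}.
\end{align*}
Since $s-1+m\equiv r-1\pmod2$, in both sums the signs and powers of $z$ combine with $q_1^{|a|}$ to give $t^{|a|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\sum_lx_l=-c_1^\torus(E)$ and $\sum_kz_k=-c_1^\torus(F)$. It follows that \eqref{e:dict} turns the series $\rho(t)$ of Theorem~\ref{t:basic} into $\rho_\beta$, and that
\[
-\sum_j\beta\cdot x_j=\langle c_1(E),\beta\rangle+\sum_i\beta\cdot x_i.
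\]
Lemma~\ref{l:restrict} and Theorem~\ref{t:basic} therefore give \eqref{e:main} on the component $B_{\{1,\dots,r\}}$. The identity \eqref{e:main} does not depend on the ordering of the $L_l$, so it holds on every fixed component. By localization it holds on $G$.

Next we show that each coefficient of $N_\beta$ is regular. Such a coefficient is a sum over the finite, permutation-invariant set of $d$ which satisfy \eqref{e:support} and have a given value of $|d|$. Because $L_l^\vee\otimes M_k$ is globally generated and $\beta$ is effective, we have $\beta\cdot x_l\geq\beta\cdot z_k$ for all $l,k$. Hence $d_i\geq\beta\cdot z_k$, and the brackets $[y_i-z_k]_{d_i-\beta\cdot z_k}$ are polynomials.

Treat the $y_i$ as indeterminates and multiply the sum by
\[
\Omega=\prod_{i,l}[y_i-x_l]_e,\qquad e\gg0.
\]
By \eqref{e:roots}, the result is a polynomial divided by $\Delta(y)$. It is symmetric in $y$, so its numerator is antisymmetric and thus divisible by $\Delta(y)$. It is therefore a polynomial in $z$, the $x_l$, the $z_k$ and the Chern classes of $S_r^\vee$, and so is regular. Modulo $\lambda$, the class $\Omega$ is a nonzero element of $\QQ(z)$ plus a nilpotent. Multiplication by $\Omega$ on $H^*_\torus(G)\otimes\cO$ then has unit determinant, since $\cO$ is local, and $\Omega^{-1}$ is regular too. This proves the claim for $N_\beta$.

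The coefficients of $\rho_\beta$ are polynomials in the $x_l$, the $z_k$ and $z^{-1}$. By \eqref{e:main}, the coefficients of $\widehat N_\beta$ are regular as well.

Finally, let $\lambda\to0$ in \eqref{e:main}, multiply by $q^\beta J_\beta$, apply $\iota^*$, and sum over $\beta$. With $q'$ as in Theorem~\ref{t:intro}, the factor $q^\beta q_1^{\langle c_1(E),\beta\rangle}\lim_{\lambda\to0}\rho_\beta$ equals
\[
(q')^\beta,\qquad e^{(-1)^rq_1/z}\,(q')^\beta,\qquad (1+(-1)^rq_1)^\Psi\,(q')^\beta
\]
in the three cases. This gives the three relations of Theorem~\ref{t:intro}.
\end{proof}

\begin{remark}
The proof of \eqref{e:main} used neither the global generation of $E^\vee\otimes F$ nor the bound $s\leq n$. We may therefore apply it to the pair $(E^\vee,F^\vee)$, with $r$ and $s$ exchanged. After both sides are divided by $\prod_{l,k}[z_k-x_l]_{\beta\cdot z_k-\beta\cdot x_l}$, this recovers the equivariant duality for Grassmannian bundles, \cite[Theorem~2.12]{PSW}.
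\end{remark}

\end{document}
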